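\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\da}{\nabla_{\!\alpha}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\as}{\mathrm{as}}
\newcommand{\eik}{\mathrm{eik}}
\newcommand{\an}[1]{\left\langle #1\right\rangle}
\newcommand{\no}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[High energy electron capture for the Dirac equation]
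{High energy electron capture for the Dirac equation with two moving nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the high energy limit of the cross section for non-radiative
electron capture, when the electron obeys the Dirac equation in the Coulomb
fields of two point nuclei in uniform motion. For all charges $Z\le137$ and all
pairs of bound states, the cross section equals
$C\gamma^{-1}+O(\gamma^{-3/2}\ln^5\gamma)$, where $\gamma$ is the Lorentz factor
of the collision. The constant is explicit, involves no expansion in the charges,
and is positive for every pair of energy levels. This decides between the laws
$\gamma^{-1}$ and $\gamma^{-1}\ln^2\gamma$, both of which had been derived from
approximate theories.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the behaviour as $\theta\to\infty$ of the equation
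\begin{equation}\label{eq:main}
\left\{\begin{aligned}
&i\partial_t\psi=(\D+V_1+V_2)\psi,\qquad
\psi(t,x):\R_t\times\R^3_x\to\C^4,\\
&V_1=-\frac{\nu_1}{r_1}\,e^{\theta\alpha_3},\qquad
V_2=-\frac{\nu_2}{r_2}\,e^{-\theta\alpha_3},
\end{aligned}\right.
\end{equation}
which describes an electron in the field of two colliding nuclei. We use units
in which $\hbar$, the speed of light and the electron mass equal $1$, so that
$\D=-i\alpha\cdot\nabla+\beta$ with
\[
\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},\qquad
\alpha_k=\begin{pmatrix}0&\sigma_k\\ \sigma_k&0\end{pmatrix},
\]
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
We write $x=(y,z)\in\R^2\times\R$. The nuclei move parallel to the $z$ axis with
velocities $\mp\tanh\theta$ and impact parameter $b\in\R^2\setminus\{0\}$. Their
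rest frames have coordinates
\[
\begin{aligned}
t_1&=t\cosh\theta+z\sinh\theta,& y_1&=y,& z_1&=z\cosh\theta+t\sinh\theta,\\
t_2&=t\cosh\theta-z\sinh\theta,& y_2&=y-b,& z_2&=z\cosh\theta-t\sinh\theta,
\end{aligned}
\]
and $x_j=(y_j,z_j)$, $r_j=|x_j|$. Thus $V_j$ is the Lorentz transform of a
Coulomb potential. The coupling $\nu_j$ is the atomic number $Z_j$ times the fine
structure constant, and we assume $0<\nu_j<1$, that is $Z_j\le137$. The Lorentz
factor and the speed of one nucleus as seen from the other are
\[
\gamma=\cosh2\theta,\qquad v=\tanh2\theta .
\]
We take $\gamma\ge10$ throughout.

Equation \eqref{eq:main} is the standard model of relativistic ion--atom
collisions \cite{Eic90,EM}, written in the frame where the nuclei have equal
speeds. We are interested in \emph{non-radiative capture}: the electron is bound
to the first nucleus before the collision and to the second one after it. Let
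$\varphi_j$ be a normalized eigenfunction of the Dirac--Coulomb operator
$H_{\nu_j}=\D-\nu_j/|x|$, with eigenvalue $E_j$. The corresponding moving bound
state is
\[
\Phi_j=e^{-iE_jt_j}S_j\varphi_j(x_j),\qquad
S_1=e^{-\theta\alpha_3/2},\quad S_2=e^{\theta\alpha_3/2}.
\]
The long range field of the other nucleus adds a logarithmic phase
\cite{Dol,EM,WSE}. With $\tau=2t\sinh\theta$, we set
\[
\Phi_1^{\as}=|2\tau|^{-i\nu_2/v}\Phi_1,\qquad
\Phi_2^{\as}=|2\tau|^{i\nu_1/v}\Phi_2 .
\]
By Theorem \ref{th:states} below, \eqref{eq:main} has unique solutions
$\Psi_1,\Psi_2$ such that
\begin{equation}\label{eq:bc}
\lim_{t\to-\infty}\no{\Psi_1(t)-\Phi_1^{\as}(t)}_{L^2}=0,\qquad
\lim_{t\to+\infty}\no{\Psi_2(t)-\Phi_2^{\as}(t)}_{L^2}=0 .
\end{equation}
The capture amplitude, which does not depend on $t$, and the cross section are
\[
a(b)=\an{\Psi_2(t),\Psi_1(t)},\qquad
\sigma(\gamma)=\int_{\R^2}|a(b)|^2\dd b .
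\]

The behaviour of $\sigma(\gamma)$ for large $\gamma$ has been debated since about
1980. In the nonrelativistic theory the second Born term dominates the first at
high speed \cite{SS}, so there is no a priori reason to trust a given order of
perturbation theory. In the relativistic theory the first order approximation
gives a decay like $\gamma^{-1}$ \cite{Sha,MS}. After correcting it for the
non-orthogonality of the initial and final states, Moiseiwitsch and Stockman
\cite{MS} found $\gamma^{-1}\ln^2\gamma$, and logarithms also appear in the
impulse approximation \cite{JA}. Humphries and Moiseiwitsch \cite{HM} evaluated
the second order term with a peaking approximation and recovered $\gamma^{-1}$,
with a new coefficient. The numerical evaluation of the same term by Decker and
Eichler \cite{DE} showed signs of logarithms, but was not conclusive. McCann,
Glass and Crothers \cite{MGC} review these works, and state as an open question
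both the energy dependence and the size of the limiting cross section. Their own
analysis of the second order term leads, for the ground states and to lowest
order in the charges, to
\begin{equation}\label{eq:MGC}
\sigma\sim32\pi\,\nu_1^5\nu_2^5(\nu_1+\nu_2)^2\,\frac{\ln^2\gamma}{\gamma},
\end{equation}
with capture without change of spin as the dominant transition.

Eikonal and distorted wave models, which keep some terms of every order in the
charges, were developed in \cite{Eic85,DR,GMC}; see \cite{Eic90,EM} for surveys.
They come with no estimate of the error. The exact light-front solutions of
\cite{Bal,SW} concern $\gamma=\infty$, and were used for ionization and pair
production. On the mathematical side, the Dirac propagator with moving Coulomb
singularities is studied in \cite{KY,CSN}, and a multi-channel scattering theory
for the two-centre Dirac equation is discussed in \cite[Chapter 3]{Bru}. We know
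of no earlier rigorous result on the energy dependence of $\sigma$.

To state the answer, we set $\Pi_\pm=\frac12(1\pm\alpha_3)$ and let
$\D_\perp=-i\alpha\cdot\nabla_y+\beta$ be the Dirac operator of the transverse
plane. If $H_\nu\varphi=E\varphi$, we define two functions of
$y\in\R^2\setminus\{0\}$ by
\begin{equation}\label{eq:F}
F^\pm_\varphi(y)=\int_\R e^{\pm iEz}\,(|x|+z)^{\pm i\nu}\,
\Pi_\pm\varphi(y,z)\dd z .
\end{equation}
The remaining notation is collected at the end of this section.

\begin{theorem}\label{th:main}
Let $0<\nu_1,\nu_2<1$, and let $\varphi_1,\varphi_2$ be normalized eigenfunctions
of $H_{\nu_1},H_{\nu_2}$. Set
\[
a_\infty(b)=i\sqrt2\int_{\R^2}
\an{(\D_\perp F^+_{\varphi_2})(y-b),F^-_{\varphi_1}(y)}_{\C^4}\dd y .
\]
Then $a_\infty\in L^2(\R^2)$ and
\begin{equation}\label{eq:L2}
\no{\gamma^{1/2}a-a_\infty}_{L^2(\R^2)}\lesssim\gamma^{-1/2}\ln^5\gamma .
\end{equation}
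In particular
\begin{equation}\label{eq:law}
\sigma(\gamma)=\frac{C(\varphi_1,\varphi_2)}{\gamma}
+O\big(\gamma^{-3/2}\ln^5\gamma\big),
\end{equation}
where
\begin{equation}\label{eq:C}
C(\varphi_1,\varphi_2)=\frac1{2\pi^2}\int_{\R^2}
\Big|\big\langle\widehat{F^+_{\varphi_2}}(q),
(\alpha\cdot q+\beta)\widehat{F^-_{\varphi_1}}(q)\big\rangle_{\C^4}\Big|^2\dd q .
\end{equation}
\end{theorem}

\begin{remark}
The proof shows that the symmetric eikonal approximation, in which each bound
state is multiplied by the eikonal phase of the other nucleus, is exact to
leading order as $\gamma\to\infty$. These trial states are taken from the physics
literature (see \cite{Eic85} for the one-sided version and \cite{Eic90,EM} for
the symmetric one), and so is the use of gauge transformations to simplify the
field of a fast nucleus \cite{Bal,WSE}. Our contribution is the comparison with
the true solutions, at all impact parameters.
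\end{remark}

\begin{remark}
The constant in \eqref{eq:L2} depends on the two states. We therefore obtain the
asymptotics of any finite sum of cross sections, but we make no claim about the
sum over all the infinitely many final levels. Radiative capture is a different
process, which is absent from \eqref{eq:main}.
\end{remark}

The amplitude $a$ is small, of order $\gamma^{-1/2}$, while the Coulomb fields
decay slowly. To integrate over $b$ we thus need a bound for distant collisions
which is small in $\gamma^{-1}$ and in $|b|^{-1}$ at once. It is part of the next
result.

\begin{theorem}[Scattering states]\label{th:states}
For $b\ne0$, equation \eqref{eq:main} has a unitary propagator $U(t,s)$ on $L^2$,
characterized in Proposition \ref{prop:U}. There are unique solutions
$\Psi_j(t)=U(t,0)\Psi_j(0)$ satisfying \eqref{eq:bc}. The amplitude $a$ is
measurable, $|a|\le1$, and
\begin{equation}\label{eq:far}
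|a(b)|\lesssim\frac1{\gamma|b|^2}+e^{-\kappa|b|/4}\qquad\text{for }|b|\ge1,
\end{equation}
where $\kappa>0$ depends only on $\varphi_1,\varphi_2$.
\end{theorem}

Formula \eqref{eq:law} gives the true order of $\sigma$ only if the constant does
not vanish. Our last theorem settles this point, and computes the constant for
light nuclei. We denote by $\varphi_\nu^\uparrow,\varphi_\nu^\downarrow$ the
normalized ground states of $H_\nu$ with spin up and down along the $z$ axis.

\begin{theorem}\label{th:const}
The constant \eqref{eq:C} has the following properties.
\begin{enumerate}
\item Let $0<\nu_1,\nu_2<1$, and let $\mathcal B_j$ be an orthonormal basis of
any eigenspace of $H_{\nu_j}$. Then
\[
\sum_{\varphi_1\in\mathcal B_1}\sum_{\varphi_2\in\mathcal B_2}
C(\varphi_1,\varphi_2)>0 .
\]
\item As $(\nu_1,\nu_2)\to(0,0)$,
\[
C(\varphi_{\nu_1}^\uparrow,\varphi_{\nu_2}^\uparrow)
=\Big(\frac{16\pi}{15}+o(1)\Big)\nu_1^5\nu_2^5,\qquad
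C(\varphi_{\nu_1}^\uparrow,\varphi_{\nu_2}^\downarrow)
=\Big(\frac{8\pi}{5}+o(1)\Big)\nu_1^5\nu_2^5 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The first order approximation gives $32\pi/5$ and $8\pi/5$ in place of the two
numbers in (2), see \cite{MGC}. For light nuclei it is therefore too large by a
factor $3$ after summing over the final spin. In the exact theory, capture with
spin flip prevails in the ratio $3:2$. The prevalence of spin flip was predicted
by the approximate calculations of \cite{HM,GMC}, and the two numbers in (2) can
also be extracted from the peaked second order amplitude of \cite{HM}. What is
new in (2) is that they belong to the exact dynamics.
\end{remark}

\begin{remark}
The law \eqref{eq:MGC} is false for the exact cross section, however small the
charges are. This need not contradict the computation of the second Born term in
\cite{MGC}. Its logarithmic part is the first Born term times an imaginary
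multiple of $(\nu_1+\nu_2)\ln\gamma$, as one would expect from the truncated
expansion of a phase.
\end{remark}

The paper is organized as follows. In Section \ref{sec:dyn} we prove Theorem
\ref{th:states}, and in Section \ref{sec:proofs} we prove Theorems \ref{th:main}
and \ref{th:const}. Both sections split the field of a nucleus into a pure gauge
and a remainder, which is estimated in $L^1_tL^2_x$ on the bound state of the
other nucleus. The two gauges are different:
\[
\begin{aligned}
\text{dipole gauge}+\text{finite speed of propagation}
&\ \Rightarrow\ \text{bound for }|b|\gtrsim\ln\gamma,\\
\text{eikonal gauge}+\text{unitarity}
&\ \Rightarrow\ \text{asymptotics for }|b|\lesssim\ln\gamma .
\end{aligned}
\]
The choice of frame matters in the second line. In the frame of \eqref{eq:main},
the main part of the remainder has size $1$, and on the incoming state it is
switched on only a time of order $\gamma^{-1/2}$ before the collision. At $t=0$
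the incoming eikonal state is therefore accurate to order $\gamma^{-1/2}$, up to
logarithms, and so is the outgoing one. The error in the amplitude is of the
order of the product of these two errors. Appendix \ref{app} lists the known
facts on $H_\nu$ that we use.

\medskip

{\bf Notation.} Without a subscript, $\no{\cdot}$ and $\an{\cdot,\cdot}$ are the
norm and the scalar product of $L^2(\R^3_x;\C^4)$ at a fixed time. Scalar products
are antilinear in the first variable, and $\an{b}=(1+|b|^2)^{1/2}$. A vector
$y\in\R^2$ is identified with $(y,0)\in\R^3$, and
$\widehat f(q)=\int_{\R^2}e^{-iq\cdot y}f(y)\dd y$. We set
\[
\eps=\frac1{2\sinh\theta}=\frac1{\sqrt{2\gamma-2}},\qquad
g=\gamma v=\sinh2\theta,\qquad \ell=\ln\gamma,\qquad d=\sqrt{|b|^2+\tau^2}.
\]
Thus $t=\eps\tau$ and $x_1-x_2=(b,\tau)$, so that $d\le r_1+r_2$. We fix
$\kappa\in(0,1)$ such that the bound \eqref{eq:decay} holds for $\varphi_1$ and
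$\varphi_2$. Unless otherwise stated, constants in $\lesssim$ and $O(\cdot)$ may
depend on $\nu_j,\varphi_j,\kappa$, but not on $\gamma$, $b$ or $t$. Finally,
\[
L=i\partial_t-\D-V_1-V_2,\qquad
\X=C(\R;H^{1/2})\cap C^1(\R;H^{-1/2}).
\]

\section{The two-centre dynamics: proof of Theorem \ref{th:states}}\label{sec:dyn}

\subsection{Preliminaries}

For a scalar function $f(t,x)$ we write $\da f=\partial_tf+\alpha\cdot\nabla f$.
Then
\begin{equation}\label{eq:leib}
L(fu)=fLu+i(\da f)u,\qquad L(e^{-if}u)=e^{-if}(L+\da f)u .
\end{equation}
The definition of the rest frame coordinates gives
\begin{equation}\label{eq:grad}
\da t_j=S_j^{-2},\qquad \da z_j=\alpha_3S_j^{-2},\qquad
V_j=-\frac{\nu_j}{r_j}\,\da t_j,
\end{equation}
\begin{equation}\label{eq:tz}
t_1=\frac{z_1}v-\frac{z_2}g,\qquad t_2=\frac{z_1}g-\frac{z_2}v .
\end{equation}
The sizes of these quantities are
\begin{equation}\label{eq:sizes}
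|\da t_j|=|\da z_j|=e^\theta\lesssim\eps^{-1},\qquad
g^{-1}\lesssim\eps^2,\qquad 0\le v^{-1}-1\lesssim\eps^4 .
\end{equation}

Since $\alpha_3$ anticommutes with $\alpha_1,\alpha_2,\beta$, these three
matrices are unchanged when multiplied by $S_j^{-1}$ on both sides. Together with
\eqref{eq:grad}, this shows that for $\psi(t,x)=u(t,x_j)$
\begin{equation}\label{eq:comoving}
(i\partial_t-\D-V_j)\psi=\big((i\partial_t-A_j)u\big)(t,x_j),\qquad
A_j=S_j^{-1}H_{\nu_j}S_j^{-1}.
\end{equation}

\begin{lemma}\label{lem:Phi}
We have $\Phi_j\in\X$, $L\Phi_j=-V_{3-j}\Phi_j$ and $\no{\Phi_j}=1$. Moreover,
for each fixed $N\ge0$ and $p\in\{1,\frac54\}$,
\begin{equation}\label{eq:weights}
\no{\an{r_j}^Ne^{\kappa r_j}\Phi_j}\lesssim1,\qquad
\no{\an{r_j}^Ne^{\kappa r_j}r_{3-j}^{-p}\Phi_j}\lesssim\frac1d .
\end{equation}
\end{lemma}

\begin{proof}
Since $\varphi_j\in H^{1/2}$, we have $\Phi_j\in\X$. By \eqref{eq:grad} and
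\eqref{eq:comoving},
\[
(i\partial_t-\D-V_j)\Phi_j
=e^{-iE_jt_j}S_j^{-1}\big((E_j-H_{\nu_j})\varphi_j\big)(x_j)=0 .
\]
By \eqref{eq:decay}, $z\varphi_j\in H^1$. Pairing
$(H_{\nu_j}-E_j)(z\varphi_j)=-i\alpha_3\varphi_j$ with $\varphi_j$ gives the
virial identity $\an{\varphi_j,\alpha_3\varphi_j}=0$. At fixed time
$\dd x=\dd x_j/\cosh\theta$, hence
$\no{\Phi_j}^2=\an{\varphi_j,S_j^2\varphi_j}/\cosh\theta=1$.

As $|S_j|^2=e^\theta\le2\cosh\theta$, the bound \eqref{eq:decay} yields, for any
function $f$,
\begin{equation}\label{eq:basic}
\no{f\Phi_j}^2\lesssim\int_{\R^3}|f|^2\,\frac{e^{-4\kappa r_j}}{r_j^2}\dd x_j .
\end{equation}
This proves the first estimate in \eqref{eq:weights}. For the second one,
$d\le r_1+r_2$ implies
\[
\frac d{r_j\,r_{3-j}^p}\le\frac1{r_{3-j}^p}+\frac1{r_j\,r_{3-j}^{p-1}}
\le2\big(r_1^{-p}+r_2^{-p}\big).
\]
Since $2p<3$, the right side is bounded in $L^2(\mathrm dx_j)$ on unit balls,
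uniformly in the ball and in $(b,\tau)$. The exponential factor lets us sum over
the balls.
\end{proof}

We will also use the following consequence of $d\le r_1+r_2$:
\begin{equation}\label{eq:overlap}
|\an{u_2,u_1}|\le e^{-\kappa d}\no{e^{\kappa r_2}u_2}\no{e^{\kappa r_1}u_1}.
\end{equation}

\subsection{The propagator}

We give a short construction which covers all $\nu_j<1$ and all speeds. As in
\cite{KY,CSN,CSMS}, we pass to coordinates attached to a nucleus.

\begin{proposition}\label{prop:U}
Let $b\neq0$. For $s\in\R$ and $\psi_0\in H^{1/2}$ there is a unique
$\psi\in\X$ with $L\psi=0$ and $\psi(s)=\psi_0$. The maps
$U(t,s):\psi_0\mapsto\psi(t)$ extend to a unitary propagator on $L^2$, which is
strongly continuous in $(t,s,b)$. Furthermore:
\begin{enumerate}
\item For $u,w\in\X$,
\begin{equation}\label{eq:green}
i\frac{\mathrm d}{\mathrm dt}\an{u,w}=\an{u,Lw}-\an{Lu,w}.
\end{equation}
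\item If $u\in\X$ and $Lu\in L^1_{\mathrm{loc}}(\R;L^2)$, then
\begin{equation}\label{eq:duhamel}
u(t)=U(t,s)u(s)-i\int_s^tU(t,t')Lu(t')\dd t' .
\end{equation}
\item If $\mathbf n$ is a unit vector, $t\ge s$ and $\psi_0\in L^2$ is supported
in $\{\mathbf n\cdot x\le c\}$, then $U(t,s)\psi_0$ is supported in
$\{\mathbf n\cdot x\le c+t-s\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Here $\gamma$ is fixed and no uniformity is needed. By Kato's inequality
\eqref{eq:kato}, $\D+V_1+V_2$ is a strongly continuous family of bounded
symmetric operators from $H^{1/2}$ to $H^{-1/2}$. This gives \eqref{eq:green},
with the brackets understood by duality. In particular the $L^2$ norm of a
solution in $\X$ is conserved, and such solutions are unique.

The operator $A_j$ in \eqref{eq:comoving} is self-adjoint on $S_jD(H_{\nu_j})$.
By interpolation and \eqref{eq:form},
\[
D(|A_j|^{1/2})=S_jD(|H_{\nu_j}|^{1/2})=H^{1/2}.
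\]
Hence $e^{-itA_j}$ is a strongly continuous group on $H^{1/2}$, and its orbits
are of class $C^1$ in $H^{-1/2}$. By \eqref{eq:comoving}, the equation with the
single potential $V_j$ has a propagator $U_j(t,s)$ which is strongly continuous
on $H^{1/2}$ and has orbits in $\X$.

Choose smooth functions $\zeta_j(y),\tilde\zeta_j(y)$, constant outside a compact
set, such that $\zeta_1+\zeta_2=1$, $\tilde\zeta_j\zeta_j=\zeta_j$,
$\tilde\zeta_1=0$ near $y=b$ and $\tilde\zeta_2=0$ near $y=0$. Let
$W(t,s)=\sum_j\tilde\zeta_jU_j(t,s)\zeta_j$. Then $W(s,s)=1$ and
\[
Y(t,s):=LW(t,s)=\sum_{j=1,2}
\big(i\alpha\cdot\nabla\tilde\zeta_j-\tilde\zeta_jV_{3-j}\big)U_j(t,s)\zeta_j .
\]
The multipliers in this sum are smooth and bounded with all their derivatives,
so $Y$ is strongly continuous and locally bounded on $H^{1/2}$. The Volterra
equation
\[
if(t)+Y(t,s)\psi_0+\int_s^tY(t,t')f(t')\dd t'=0
\]
is therefore solved in $C(\R;H^{1/2})$ by its Neumann series. The function
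\[
\psi(t)=W(t,s)\psi_0+\int_s^tW(t,t')f(t')\dd t'
\]
belongs to $\X$ and satisfies $L\psi=0$, $\psi(s)=\psi_0$. Uniqueness and
conservation of the norm give a unitary propagator. The cutoffs can be kept fixed
when $b$ varies in a small disc, and then the Neumann series converges locally
uniformly in $(t,s,b)$. This gives the strong continuity.

Formula \eqref{eq:duhamel} follows by applying \eqref{eq:green} to $u$ and an
arbitrary solution in $\X$. For (3), let $\zeta\ge0$ be smooth and nondecreasing,
with $\zeta'$ compactly supported. By \eqref{eq:leib} and \eqref{eq:green}, a
solution $\psi\in\X$ satisfies
\[
\frac{\mathrm d}{\mathrm dt}\an{\psi,\zeta(\mathbf n\cdot x-t)\psi}
=\an{\psi,\zeta'(\mathbf n\cdot x-t)(\alpha\cdot\mathbf n-1)\psi}\le0 .
\]
The monotonicity extends to $L^2$ solutions by density. It remains to choose
$\zeta$ vanishing exactly on $(-\infty,c-s]$.
\end{proof}

\subsection{The dipole gauge}

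Let $\rho_j=(\an b^2+z_j^2)^{1/2}$, and define $\Theta_j=e^{-i\Gamma_j}\Phi_j$
with
\[
\Gamma_1=\frac{\nu_2}v\ln(\rho_2+z_2)-\frac{\nu_2z_1}{g\rho_2},\qquad
\Gamma_2=-\frac{\nu_1}v\ln(\rho_1+z_1)+\frac{\nu_1z_2}{g\rho_1}.
\]
The phases are smooth, and their derivatives of positive order are bounded on
bounded time intervals. Hence $\Theta_j\in\X$.

\begin{lemma}\label{lem:Theta}
For $j=1,2$ and all $t$,
\begin{equation}\label{eq:LTheta}
\eps\no{e^{\kappa r_j}L\Theta_j}\lesssim
m(\tau):=\frac{\an b}{d\an d^2}+\frac{\eps^2}{\an d^2}.
\end{equation}
If $(-1)^j\tau\ge1$, then
\begin{equation}\label{eq:Thetaas}
\no{\Theta_j-\Phi_j^{\as}}\lesssim\frac{\an b}{|\tau|}.
\end{equation}
\end{lemma}

\begin{proof}
The derivative of $\ln(\rho_j+z_j)$ with respect to $z_j$ is $1/\rho_j$. So
\eqref{eq:leib}--\eqref{eq:tz} give
\begin{align*}
L\Theta_1&=\nu_2\Big[\Big(\frac1{r_2}-\frac1{\rho_2}\Big)\da t_2
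+\frac{z_1z_2}{g\rho_2^3}\da z_2\Big]\Theta_1,\\
L\Theta_2&=\nu_1\Big[\Big(\frac1{r_1}-\frac1{\rho_1}\Big)\da t_1
-\frac{z_1z_2}{g\rho_1^3}\da z_1\Big]\Theta_2 .
\end{align*}
We treat $j=1$. The other case is obtained by exchanging the indices and
replacing $(b,\tau)$ by $(-b,-\tau)$.

We have $\an d\le\rho_2+|z_1|\lesssim\rho_2\an{r_1}$ and
$\rho_2^2-r_2^2=1+2b\cdot y_1-|y_1|^2$. Therefore
\[
\Big|\frac1{r_2}-\frac1{\rho_2}\Big|\le\frac{|\rho_2^2-r_2^2|}{r_2\rho_2^2}
\lesssim\frac{\an b\an{r_1}^4}{r_2\an d^2},\qquad
\frac{|z_1z_2|}{\rho_2^3}\lesssim\frac{\an{r_1}^3}{\an d^2}.
\]
Now \eqref{eq:LTheta} follows from \eqref{eq:sizes} and \eqref{eq:weights}.

Let $\tau\le-1$. Where $r_1\le|\tau|/2$, we have $z_2=z_1+|\tau|\ge|\tau|/2$ and
$0\le\rho_2-z_2\le\an b$. Hence $\rho_2+z_2\ge|\tau|$ and
$\big|\rho_2+z_2-|2\tau|\big|\le\an b+2r_1$. Also
$|z_1|/\rho_2\le2r_1/|\tau|$. It follows that
\[
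\big|e^{-i\Gamma_1}-|2\tau|^{-i\nu_2/v}\big|\lesssim\frac{\an b+r_1}{|\tau|}.
\]
Where $r_1\ge|\tau|/2$ this bound is trivial. We conclude by \eqref{eq:weights}.
\end{proof}

\subsection{Scattering states and distant collisions}

\begin{proof}[Proof of Theorem \ref{th:states}]
Let $f_j=L\Theta_j$. Since $\mathrm dt=\eps\dd\tau$, \eqref{eq:LTheta} shows that
$f_j\in L^1(\R;L^2)$. We set
\begin{equation}\label{eq:Psi}
\begin{aligned}
\Psi_1(t)&=\Theta_1(t)+i\int_{-\infty}^tU(t,s)f_1(s)\dd s,\\
\Psi_2(t)&=\Theta_2(t)-i\int_t^{\infty}U(t,s)f_2(s)\dd s .
\end{aligned}
\end{equation}
By \eqref{eq:duhamel}, $\Psi_j(t)=U(t,0)\Psi_j(0)$. By Lemma \ref{lem:Theta},
\begin{equation}\label{eq:Psias}
\no{\Psi_j-\Phi_j^{\as}}\lesssim\frac{\an b}{|\tau|}\qquad
\text{if }(-1)^j\tau\ge1 .
\end{equation}
This proves \eqref{eq:bc}. Unitarity gives uniqueness and $\no{\Psi_j}=1$, so
$|a|\le1$. The function $a$ is measurable because it is the pointwise limit, as
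$t\to+\infty$, of the continuous functions
$b\mapsto\an{\Theta_2(t),U(t,-t)\Theta_1(-t)}$.

Now let $|b|\ge1$. Integrating \eqref{eq:LTheta}, we find
\begin{equation}\label{eq:int1}
\int_\R\no{e^{\kappa r_j}f_j}\dd t\lesssim\frac1{|b|},
\end{equation}
\begin{equation}\label{eq:int2}
\int_{|t|\ge|b|/4}\no{f_j}\dd t\lesssim
\int_{|b|/(4\eps)}^\infty\Big(\frac{|b|}{\tau^3}+\frac{\eps^2}{\tau^2}\Big)
\dd\tau\lesssim\frac{\eps^2}{|b|}.
\end{equation}
By \eqref{eq:overlap} and \eqref{eq:Psi}, $\an{\Psi_2(t),\Theta_1(t)}\to0$ as
$t\to+\infty$. Inserting the two formulas \eqref{eq:Psi} in the definition of $a$,
one after the other, we get
\begin{align*}
a&=i\int_\R\an{\Psi_2(s),f_1(s)}\dd s\\
&=i\int_\R\an{\Theta_2(s),f_1(s)}\dd s
-\iint_{s<t}\an{f_2(t),U(t,s)f_1(s)}\dd s\dd t .
\end{align*}
The first term is $O(e^{-\kappa|b|})$ by \eqref{eq:overlap} and \eqref{eq:int1}.
In the second one, \eqref{eq:int1} allows us to replace $f_j$ by
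$\tilde f_j=\mathbf 1_{\{r_j\le|b|/4\}}f_j$, at the cost of
$O(e^{-\kappa|b|/4})$.

With $\mathbf n=b/|b|$, the function $\tilde f_1$ is supported in
$\{\mathbf n\cdot x\le|b|/4\}$ and $\tilde f_2$ in
$\{\mathbf n\cdot x\ge3|b|/4\}$. By Proposition \ref{prop:U}(3),
$\langle\tilde f_2(t),U(t,s)\tilde f_1(s)\rangle$ vanishes for $0<t-s<|b|/2$. In
the rest of the domain of integration, $|s|\ge|b|/4$ or $|t|\ge|b|/4$. By
\eqref{eq:int1} and \eqref{eq:int2}, this part contributes $O(\eps^2|b|^{-2})$,
and \eqref{eq:far} follows.
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:const}}\label{sec:proofs}

\subsection{The eikonal gauge}

The eikonal phase $\ln(r_j+z_j)$ is singular on a half line, so we regularize it.
Let $\delta=\eps^8$ and $R_j=(r_j^2+\delta^2)^{1/2}$, and define
\[
\Xi_1=(R_2+z_2)^{-i\nu_2/v}\,\Phi_1,\qquad
\Xi_2=(R_1+z_1)^{i\nu_1/v}\,\Phi_2 .
\]
The derivatives of $\ln(R_j+z_j)$ with respect to $z_j$ and $y_j$ are
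\begin{equation}\label{eq:dlog}
\frac1{R_j}\qquad\text{and}\qquad
\frac{y_j}{R_j(R_j+z_j)}=\frac{y_j}{|y_j|^2+\delta^2}\Big(1-\frac{z_j}{R_j}\Big).
\end{equation}
They are smooth and bounded with all their derivatives, so $\Xi_j\in\X$. We set
\[
B_1=\frac{\nu_2\,\alpha\cdot y_2}{vR_2(R_2+z_2)},\qquad
B_2=-\frac{\nu_1\,\alpha\cdot y_1}{vR_1(R_1+z_1)},\qquad
M=\ell^{1/2}\big(\an b+|b|^{-1/2}\big).
\]

\begin{lemma}\label{lem:Xi}
For $j=1,2$ we have
\begin{align}
\no{L\Xi_j-B_j\Xi_j}&\lesssim\eps/d&&\text{for all }\tau,\label{eq:Xi1}\\
\no{e^{\kappa r_j}B_j\Xi_j}&\lesssim M&&\text{for all }\tau,\label{eq:Xi2}\\
\no{B_j\Xi_j}&\lesssim M\an\tau^{-2}&&\text{if }(-1)^j\tau\ge0,\label{eq:Xi3}\\
\no{\Psi_j-\Xi_j}&\lesssim\an b/|\tau|&&\text{if }(-1)^j\tau\ge1.\label{eq:Xi4}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:leib}--\eqref{eq:tz} and \eqref{eq:dlog},
\begin{align*}
L\Xi_1-B_1\Xi_1&=\nu_2\Big[\Big(\frac1{r_2}-\frac1{R_2}\Big)\da t_2
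+\frac{\da z_1}{gR_2}\Big]\Xi_1,\\
L\Xi_2-B_2\Xi_2&=\nu_1\Big[\Big(\frac1{r_1}-\frac1{R_1}\Big)\da t_1
-\frac{\da z_2}{gR_1}\Big]\Xi_2 .
\end{align*}
As before it is enough to treat $j=1$. We have
\[
0\le\frac1{r_2}-\frac1{R_2}\le\min\Big(\frac1{r_2},\frac\delta{r_2^2}\Big)
\le\delta^{1/4}r_2^{-5/4}=\eps^2r_2^{-5/4}.
\]
By \eqref{eq:sizes}, the bracket is $O(\eps r_2^{-5/4}+\eps r_2^{-1})$, and
\eqref{eq:weights} gives \eqref{eq:Xi1}.

By \eqref{eq:dlog}, $|B_1|\lesssim(|y-b|^2+\delta^2)^{-1/2}$. We use
\eqref{eq:basic} and $\int_\R r_1^{-2}\dd z_1=\pi/|y|$ to obtain
\[
\no{e^{\kappa r_1}B_1\Xi_1}^2\lesssim
\int_{\R^2}\frac{\dd y}{|y|\,(|y-b|^2+\delta^2)}
\lesssim\frac{\ln(2+|b|/\delta)}{|b|}\lesssim M^2 .
\]
For the middle inequality, note that $|y|\ge|b|/2$ where $|y-b|\le|b|/2$, and
that $|y-b|\gtrsim|y|+|b|$ elsewhere. This proves \eqref{eq:Xi2}, and also
\eqref{eq:Xi3} for $-1\le\tau\le0$.

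Let $\tau\le-1$. By \eqref{eq:Xi2}, the region $r_1\ge|\tau|/2$ contributes
$O(Me^{-\kappa|\tau|/2})$ to $\no{B_1\Xi_1}$. In the region $r_1\le|\tau|/2$ we
have $z_2\ge|\tau|/2$, so that $|B_1|\lesssim(|b|+r_1)\tau^{-2}$. This proves
\eqref{eq:Xi3}. In the same region
$0\le R_2-z_2\le|y_2|+\delta\le2\an b+r_1$. The proof of \eqref{eq:Thetaas} thus
gives $\no{\Xi_1-\Phi_1^{\as}}\lesssim\an b/|\tau|$, and \eqref{eq:Xi4} follows
from \eqref{eq:Psias}.
\end{proof}

We can now compare $a$ with the eikonal amplitude
\[
a_{\eik}(b)=i\int_\R\an{\Xi_2,B_1\Xi_1}\dd t .
\]
The integrand is $O(Me^{-\kappa d})$ by \eqref{eq:overlap} and \eqref{eq:Xi2}.

\begin{proposition}\label{prop:eik}
If $|b|\ge\eps^2$, then $|a(b)-a_{\eik}(b)|\lesssim\eps^2\ell M^2$.
\end{proposition}

\begin{proof}
Let $w_j=\Psi_j-\Xi_j$ and $T=\eps^{-1}$. The times $t=\pm T$ correspond to
$\tau=\pm\eps^{-2}$. By \eqref{eq:Xi4}, \eqref{eq:Xi1} and $|b|\ge\eps^2$,
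\begin{equation}\label{eq:ends}
\no{w_1(-T)}+\no{w_2(T)}\lesssim\eps^2\an b,
\end{equation}
\begin{equation}\label{eq:long}
\int_{-T}^T\no{L\Xi_j-B_j\Xi_j}\dd t\lesssim
\eps^2\int_{|\tau|\le\eps^{-2}}\frac{\dd\tau}d\lesssim\eps^2\ell .
\end{equation}
We apply \eqref{eq:duhamel} to $\Xi_1$ starting from $-T$, and to $\Xi_2$
starting from $T$. Using \eqref{eq:Xi2}, \eqref{eq:Xi3}, \eqref{eq:ends} and
\eqref{eq:long}, we get
\begin{equation}\label{eq:w}
\no{w_1(t)}+\no{w_2(-t)}\lesssim\eps M\an\tau\qquad\text{for }0\le t\le T .
\end{equation}
We also have $\no{w_j}\le2$. We use \eqref{eq:w} against the term $B_j\Xi_j$,
which obeys \eqref{eq:Xi3}, and the bound $2$ against the remainder, which obeys
\eqref{eq:long}. This gives
\begin{equation}\label{eq:cross}
\begin{aligned}
&\int_{-T}^0\no{w_2}\no{L\Xi_1}\dd t+\int_0^T\no{L\Xi_2}\no{w_1}\dd t\\
&\qquad\lesssim\eps^2M^2\int_0^{\eps^{-2}}\frac{\dd\tau}{\an\tau}+\eps^2\ell
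\lesssim\eps^2\ell M^2 .
\end{aligned}
\end{equation}

In the rest of the proof, $\approx$ means equality up to $O(\eps^2\ell M^2)$. At
time $t=0$ we write
\[
a=\an{\Xi_2,\Xi_1}+\an{\Psi_2,w_1}+\an{w_2,\Psi_1}-\an{w_2,w_1}.
\]
The last term is $\approx0$ by \eqref{eq:w}. By \eqref{eq:duhamel},
\eqref{eq:ends} and \eqref{eq:cross},
\begin{align*}
\an{\Psi_2,w_1}(0)&=\an{\Psi_2,w_1}(-T)+i\int_{-T}^0\an{\Psi_2,L\Xi_1}\dd t
\approx i\int_{-T}^0\an{\Xi_2,L\Xi_1}\dd t,\\
\an{w_2,\Psi_1}(0)&=\an{w_2,\Psi_1}(T)+i\int_0^T\an{L\Xi_2,\Psi_1}\dd t
\approx i\int_0^T\an{L\Xi_2,\Xi_1}\dd t .
\end{align*}
On the other hand, \eqref{eq:green} gives
\[
\an{\Xi_2,\Xi_1}(0)+i\int_0^T\an{L\Xi_2,\Xi_1}\dd t
=\an{\Xi_2,\Xi_1}(T)+i\int_0^T\an{\Xi_2,L\Xi_1}\dd t,
\]
and $\an{\Xi_2,\Xi_1}(T)\approx0$ by \eqref{eq:overlap}. Adding up and using
\eqref{eq:long} once more, we find
\[
a\approx i\int_{-T}^T\an{\Xi_2,L\Xi_1}\dd t
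\approx i\int_{-T}^T\an{\Xi_2,B_1\Xi_1}\dd t\approx a_{\eik}.\qedhere
\]
\end{proof}

\subsection{The limit of the eikonal amplitude}

We first compute $\D_\perp F^\pm_\varphi$. With $r=|x|$, the bound
\eqref{eq:decay} and the inequality $r^{-1}\le|y|^{-1/8}|z|^{-7/8}$ give
\begin{equation}\label{eq:line}
\int_\R(1+r)|\varphi(y,z)|\dd z\lesssim|y|^{-1/8}e^{-\kappa|y|}.
\end{equation}
We also note that
\begin{equation}\label{eq:rz}
\frac{|y|^2}{2r}\le r+z\le2r .
\end{equation}

\begin{lemma}\label{lem:G}
Let $H_\nu\varphi=E\varphi$ and $G^\pm_\varphi=\D_\perp F^\pm_\varphi$, in the
sense of distributions on $\R^2$. Then $F^\pm_\varphi\in L^1\cap L^2$,
$G^\pm_\varphi\in L^1$, and
\begin{equation}\label{eq:G}
G^\pm_\varphi(y)=\pm\nu\int_\R\frac{\alpha\cdot y}{r(r+z)}\,
e^{\pm iEz}(r+z)^{\pm i\nu}\,\Pi_\pm\varphi(y,z)\dd z .
\end{equation}
\end{lemma}

\begin{proof}
Let $h_\pm=e^{\pm iEz}(r+z)^{\pm i\nu}$ and $y\ne0$. We have
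$\partial_zh_\pm=\pm i(E+\nu/r)h_\pm$. Since $\D_\perp\Pi_\pm=\Pi_\mp\D_\perp$,
the eigenvalue equation gives
\[
h_\pm\D_\perp\Pi_\pm\varphi
=h_\pm\Big(E+\frac\nu r\mp i\partial_z\Big)\Pi_\mp\varphi
=\mp i\partial_z\big(h_\pm\Pi_\mp\varphi\big).
\]
The integral of this term over $z$ vanishes. So when we differentiate
\eqref{eq:F}, which \eqref{eq:decay} permits, only the term
$(-i\alpha\cdot\nabla_yh_\pm)\Pi_\pm\varphi$ remains. This is \eqref{eq:G} on
$\R^2\setminus\{0\}$.

By \eqref{eq:line} and \eqref{eq:rz},
$F^\pm_\varphi=O(|y|^{-1/8}e^{-\kappa|y|})$ and the right side of \eqref{eq:G} is
$O(|y|^{-9/8}e^{-\kappa|y|})$. A smooth cutoff at distance $\rho$ from the origin
produces a commutator term which is $O(\rho^{7/8})$ in $L^1$. Hence \eqref{eq:G}
holds on all of $\R^2$.
\end{proof}

\begin{lemma}\label{lem:limit}
For all $b\ne0$,
\[
|\gamma^{1/2}a_{\eik}(b)-a_\infty(b)|\lesssim\eps^2,\qquad
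|a_\infty(b)|\lesssim e^{-\kappa|b|/2}.
\]
\end{lemma}

\begin{proof}
We use $(y,z_1,z_2)$ as coordinates on space-time, so that
$\mathrm dt\dd z=g^{-1}\dd z_1\dd z_2$. Since
$S_2(\alpha\cdot y_2)S_1=(\alpha\cdot y_2)e^{-\theta\alpha_3}$, we have
\begin{align*}
\gamma^{1/2}a_{\eik}=i\nu_2\int&e^{i(E_2t_2-E_1t_1)}
\prod_{j=1,2}(R_j+z_j)^{-i\nu_j/v}\\
&\times\Big\langle\varphi_2(x_2),\frac{\alpha\cdot y_2}{R_2(R_2+z_2)}\,
\frac{\gamma^{1/2}e^{-\theta\alpha_3}}{vg}\,\varphi_1(x_1)\Big\rangle_{\C^4}
\dd y\dd z_1\dd z_2 .
\end{align*}
By Lemma \ref{lem:G},
\begin{align*}
a_\infty=i\nu_2\int&e^{-i(E_1z_1+E_2z_2)}\prod_{j=1,2}(r_j+z_j)^{-i\nu_j}\\
&\times\Big\langle\varphi_2(x_2),\frac{\alpha\cdot y_2}{r_2(r_2+z_2)}\,
\sqrt2\,\Pi_-\varphi_1(x_1)\Big\rangle_{\C^4}\dd y\dd z_1\dd z_2 .
\end{align*}
Both integrands are bounded by a constant times
\[
I=(1+r_1)(1+r_2)\,|y_2|^{-1}|\varphi_1(x_1)|\,|\varphi_2(x_2)| .
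\]
By \eqref{eq:line} and $|y_1|+|y_2|\ge|b|$,
\begin{equation}\label{eq:I}
\iint I\dd z_1\dd z_2\lesssim
\frac{e^{-\kappa(|y_1|+|y_2|)}}{|y_1|^{1/8}|y_2|^{9/8}}
\le e^{-\kappa|b|/2}\sum_{j=1,2}\frac{e^{-\kappa|y_j|/2}}{|y_j|^{5/4}} .
\end{equation}
This proves the bound on $a_\infty$. It also shows that the two discs
$|y_j|\le\eps^4$ contribute $O(\eps^3)$ to each integral.

Outside these discs, \eqref{eq:rz} and $R_j-r_j\le\delta^2/(2r_j)$ give
\[
1\le\frac{R_j}{r_j}\le1+\eps^8,\qquad
1\le\frac{R_j+z_j}{r_j+z_j}\le1+\eps^8,\qquad
|\ln(r_j+z_j)|\lesssim\ell+r_j .
\]
Moreover $e^{-\theta\alpha_3}=e^\theta\Pi_-+e^{-\theta}\Pi_+$ and
$e^{2\theta}=\gamma(1+v)$. So \eqref{eq:tz} and \eqref{eq:sizes} give
\[
\frac{\gamma^{1/2}e^{-\theta\alpha_3}}{vg}=\sqrt2\,\Pi_-+O(\eps^2),\qquad
E_2t_2-E_1t_1=-E_1z_1-E_2z_2+O\big(\eps^2(r_1+r_2)\big).
\]
As $v^{-1}-1=O(\eps^4)$, the two integrands differ by $O(\eps^2I)$ outside the
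discs. We conclude by \eqref{eq:I}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Let $b_0=8\ell/\kappa$, so that $b_0\ge1$ and $e^{-\kappa b_0/8}=\gamma^{-1}$. We
estimate the $L^2$ norm of $a-\gamma^{-1/2}a_\infty$ in three regions.

On $\{|b|\le\eps^2\}$ both functions are bounded, and the norm is $O(\eps^2)$.

On $\{\eps^2\le|b|\le b_0\}$, Proposition \ref{prop:eik} and Lemma
\ref{lem:limit} give
\[
|a-\gamma^{-1/2}a_\infty|\lesssim\eps^2\ell^2\big(\an b^2+|b|^{-1}\big).
\]
The norm is therefore $O(\eps^2\ell^2(\ell^3+\ell^{1/2}))=O(\eps^2\ell^5)$.

On $\{|b|\ge b_0\}$, \eqref{eq:far} and Lemma \ref{lem:limit} give
\[
|a|+|a_\infty|\lesssim\gamma^{-1}\big(|b|^{-2}+e^{-\kappa|b|/8}\big),
\]
and the norm is $O(\gamma^{-1})$.

Since $\eps^2\lesssim\gamma^{-1}$, this proves \eqref{eq:L2}. It follows that
$\gamma\sigma(\gamma)=\no{a_\infty}^2_{L^2(\R^2)}+O(\gamma^{-1/2}\ell^5)$.
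Finally, $a_\infty$ is the correlation of a function in $L^1$ with a function in
$L^1\cap L^2$, and
\[
\widehat{a_\infty}(q)
=i\sqrt2\,\big\langle\widehat{G^+_{\varphi_2}}(q),
\widehat{F^-_{\varphi_1}}(q)\big\rangle_{\C^4},\qquad
\widehat{G^\pm_\varphi}=(\alpha\cdot q+\beta)\widehat{F^\pm_\varphi}.
\]
By Plancherel's theorem, $\no{a_\infty}_{L^2(\R^2)}^2=C(\varphi_1,\varphi_2)$.
\qed

\subsection{Proof of Theorem \ref{th:const}}

Let $\Sigma_k=\operatorname{diag}(\sigma_k,\sigma_k)$, and let
$\mathcal T\psi=\Sigma_2\overline\psi$ be the time reversal. It anticommutes with
the $\alpha_k$, and commutes with $i\alpha_k$, $\beta$, $H_\nu$ and $\D_\perp$.
Hence
\begin{equation}\label{eq:T}
F^+_{\mathcal T\varphi}=\mathcal TF^-_\varphi,\qquad
G^+_{\mathcal T\varphi}=\mathcal TG^-_\varphi,
\end{equation}
and it is enough to study the sign $-$.

We write $E=\sin\vartheta$ and $\lambda=\cos\vartheta$ with
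$0<\vartheta<\pi/2$. In the integrals over $z$ we substitute $z=\rho\sinh\xi$,
where $\rho=|y|$. Then
\begin{equation}\label{eq:subst}
r=\rho\cosh\xi,\qquad r+z=\rho e^\xi,\qquad \mathrm dz=r\dd\xi,\qquad
\lambda r+iEz=\rho\cosh(\xi+i\vartheta).
\end{equation}
Powers of $\cosh\xi$ are holomorphic in the strip $|\im\xi|<\pi/2$. For
$-\vartheta\le\im\xi\le0$ we have
$\re\cosh(\xi+i\vartheta)\ge\lambda\cosh(\re\xi)$, so the contours below can be
moved freely in this range.

\begin{lemma}\label{lem:nonzero}
Every eigenspace of $H_\nu$ contains a function $\varphi$ with
$F^-_\varphi\not\equiv0$.
\end{lemma}

\begin{proof}
Take $\varphi$ as in \eqref{eq:highest}. The fourth component of $\Pi_-\varphi$
is
\[
\tfrac i2\,r^{\eta-1}e^{-\lambda r}Q(r)(\omega_1+i\omega_2)^k .
\]
By \eqref{eq:subst}, the fourth component of $F^-_\varphi$ at $y=(\rho,0)$ is
\[
\frac i2\,\rho^{\eta-i\nu}\int_\R e^{-\rho\cosh(\xi+i\vartheta)}e^{-i\nu\xi}
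(\cosh\xi)^{\eta-k}\,Q(\rho\cosh\xi)\dd\xi .
\]
We move the contour to $\R-i\vartheta$, where the first factor becomes
$e^{-\rho\cosh(\re\xi)}$. Laplace's method, applied to each monomial of $Q$,
shows that as $\rho\to\infty$ the integral is equivalent to
\[
(2\pi/\rho)^{1/2}e^{-\rho}\,e^{-\nu\vartheta}\lambda^{\eta-k}\,Q(\rho\lambda).
\]
Since $Q\ne0$, it does not vanish for large $\rho$.
\end{proof}

\begin{lemma}\label{lem:onto}
Let $\mathcal E$ be an eigenspace of $H_\nu$. For almost every $q\in\R^2$, the
map $\varphi\mapsto\widehat{F^\pm_\varphi}(q)$ sends $\mathcal E$ onto the
two-dimensional space $\Ran\Pi_\pm$.
\end{lemma}

\begin{proof}
By \eqref{eq:T} we may take the sign $-$. Let $q^\perp$ be the vector $q$ rotated
by $\pi/2$, and let $J(q)=\beta\,\Sigma\cdot q^\perp$. This matrix is linear in
$q$ and satisfies $J(q)^2=|q|^2$. It anticommutes with $\alpha\cdot q^\perp$, and
commutes with $\alpha\cdot q$, $\alpha_3$ and $\beta$. For $q\ne0$, let $\pi_q$
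be the reflection of $\R^3$ in the plane orthogonal to $q^\perp$. If
$\varphi\in\mathcal E$, then $\tilde\varphi=J(q)\,\varphi\circ\pi_q$ also belongs
to $\mathcal E$. Since $\pi_q$ fixes $q$ and the $z$ axis,
\[
\widehat{F^-_{\tilde\varphi}}(q)=J(q)\widehat{F^-_\varphi}(q).
\]

Take $\varphi$ from Lemma \ref{lem:nonzero}, and let $f=\widehat{F^-_\varphi}$.
By \eqref{eq:line}, $f$ is real analytic on $\R^2$. It suffices to show that the
analytic function $\det(f(q),J(q)f(q))$, computed in a basis of $\Ran\Pi_-$, does
not vanish identically.

Suppose that it does, and pick $q_0\ne0$ with $f(q_0)\ne0$. For $q$ near $q_0$,
$f(q)$ is an eigenvector of $J(q)$. By continuity there is a fixed sign
$\varsigma$ such that
\[
J(q)f(q)=\varsigma|q|f(q)
\]
near $q_0$. By analyticity this identity holds on the connected set
$\R^2\setminus\{0\}$. We restrict it to the line $q=sq_0$, $s\in\R$. Then
$(J(q_0)-\varsigma|q_0|)f(sq_0)$ vanishes for $s>0$, and
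$(J(q_0)+\varsigma|q_0|)f(sq_0)$ vanishes for $s<0$. Both functions are analytic
in $s\in\R$, so both vanish identically. Subtracting them at $s=1$ gives
$f(q_0)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:const}(1)]
The matrix $\alpha\cdot q+\beta$ is invertible and maps $\Ran\Pi_-$ onto
$\Ran\Pi_+$. By Lemma \ref{lem:onto}, the sum over
$\mathcal B_1\times\mathcal B_2$ of the integrands in \eqref{eq:C} is therefore
positive for almost every $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:const}(2)]
In this proof the constants are absolute. Let $\varphi$ be the ground state
\eqref{eq:ground} with $\nu\le1/2$. Then $\lambda=\nu$, $\vartheta\ge\pi/3$ and
$3/4<\eta<1$. With $\hat y=y/\rho$, formulas \eqref{eq:G} and \eqref{eq:subst}
give
\begin{align*}
\frac{G^-_\varphi(y)}{\nu c_\nu}=-\rho^{\eta-1-i\nu}(\alpha\cdot\hat y)
\int_{\R-i\pi/4}&e^{-\rho\cosh(\xi+i\vartheta)}e^{-(1+i\nu)\xi}
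(\cosh\xi)^{\eta-1}\\
&\times\Pi_-\Big(1+\frac{i\nu}{1+\eta}\,
\frac{\alpha\cdot\hat y+\alpha_3\sinh\xi}{\cosh\xi}\Big)\chi\dd\xi .
\end{align*}
On this contour, $|\cosh\xi|$ and $\re\cosh(\xi+i\vartheta)$ are both at least
$2^{-1/2}\cosh(\re\xi)$. Let $K_0,K_1$ be the modified Bessel functions, so that
$\int_\R e^{-\rho\cosh\xi-\xi}\dd\xi=2K_1(\rho)$. We obtain
\[
\frac{|G^-_\varphi(y)|}{\nu c_\nu}\lesssim\rho^{\eta-1}K_1(2^{-1/2}\rho)
\lesssim\rho^{-5/4}e^{-\rho/2},
\]
and the right side belongs to $L^{4/3}(\R^2)$.

As $\nu\to0$ we have $\vartheta\to\pi/2$ and $\eta\to1$. By dominated convergence
the integral over $\xi$ tends to
\[
\int_{\R-i\pi/4}e^{-\rho\cosh(\xi+i\pi/2)-\xi}\dd\xi\;\Pi_-\chi
=2iK_1(\rho)\,\Pi_-\chi,
\]
where we moved the contour to $\R-i\pi/2$. By dominated convergence in $y$ and
\eqref{eq:T},
\[
\frac{G^\pm_\varphi}{\nu c_\nu}\longrightarrow
-2iK_1(\rho)(\alpha\cdot\hat y)\Pi_\pm\chi
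=2i\,\alpha\cdot\nabla_y\big(K_0(|y|)\big)\,\Pi_\pm\chi
\qquad\text{in }L^{4/3}(\R^2).
\]
The Fourier transform of $K_0(|y|)$ is $2\pi/(1+|q|^2)$. By the Hausdorff--Young
inequality,
\[
\frac{\widehat{G^\pm_\varphi}(q)}{\nu c_\nu}\longrightarrow
-\frac{4\pi\,\alpha\cdot q}{1+|q|^2}\,\Pi_\pm\chi\qquad\text{in }L^4(\R^2).
\]

Now let $\varphi_1,\varphi_2$ be ground states with spins $\chi_1,\chi_2$. The
scalar product in \eqref{eq:C} equals
\[
\Big\langle\widehat{G^+_{\varphi_2}},\frac{\alpha\cdot q+\beta}{1+|q|^2}\,
\widehat{G^-_{\varphi_1}}\Big\rangle_{\C^4}.
\]
After division by $\nu_1\nu_2c_{\nu_1}c_{\nu_2}$, it converges in $L^2(\R^2)$ to
\[
\frac{16\pi^2|q|^2}{(1+|q|^2)^3}
\an{\chi_2,\Pi_+(\alpha\cdot q-\beta)\chi_1}_{\C^4}
=\frac{8\pi^2|q|^2}{(1+|q|^2)^3}
\an{\chi_2,(\alpha_3\,\alpha\cdot q-1)\chi_1}_{\C^4}.
\]
Here we used $\beta\chi_j=\chi_j$. The last scalar product has modulus $1$ for
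equal spins, and $|q|$ for opposite spins. Put $n=2$ in the first case and $n=3$
in the second. Since $c_\nu^2\sim\nu^3/\pi$,
\[
\frac{C(\varphi_1,\varphi_2)}{\nu_1^5\nu_2^5}\longrightarrow
\frac{64\pi^4}{2\pi^2\cdot\pi^2}\int_{\R^2}\frac{|q|^{2n}\dd q}{(1+|q|^2)^6}
=32\pi\int_0^\infty\frac{s^n\dd s}{(1+s)^6}.
\]
The last integral equals $1/30$ for $n=2$ and $1/20$ for $n=3$.
\end{proof}

\appendix

\section{Useful facts on the Dirac--Coulomb operator}\label{app}

Kato's inequality states that
\begin{equation}\label{eq:kato}
|x|^{-1}\le\frac\pi2\sqrt{-\Delta}\qquad\text{on }\R^3 .
\end{equation}
For $0<\nu<1$, the operator $\D-\nu/|x|$ on $C_c^\infty(\R^3\setminus\{0\};\C^4)$
has exactly one self-adjoint extension whose domain is contained in $H^{1/2}$,
see \cite{Nen} and \cite[Section 4.3]{Tha}. This is the operator $H_\nu$. Its
domain contains $H^1$ by Hardy's inequality. Morozov and M\"uller \cite{MM} proved
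that $|H_\nu-\beta|\ge c\sqrt{-\Delta}$ for some $c=c(\nu)>0$. For a self-adjoint
operator $A$, the space $D(|A|^{1/2})$ is the interpolation space
$[L^2,D(A)]_{1/2}$, so it does not change when a bounded symmetric operator is
added to $A$. Together these facts give
\begin{equation}\label{eq:form}
D(|H_\nu|^{1/2})=H^{1/2},
\end{equation}
with equivalent norms.

The eigenfunctions of $H_\nu$ are explicit \cite[Section 7.4]{Tha}. The
eigenvalues have finite multiplicity and are given by
\[
E=\Big(1+\frac{\nu^2}{(n+\eta)^2}\Big)^{-1/2},\qquad \eta=\sqrt{k^2-\nu^2},
\]
for integers $n\ge0$ and $k\ge1$. Let $\lambda=\sqrt{1-E^2}$, $r=|x|$ and
$\omega=x/r$. Every eigenfunction is a finite sum of terms of the form
$r^{\eta-1}e^{-\lambda r}$ times a polynomial in $r$ and $\omega$. In particular
it is smooth away from the origin and, for $0<2\kappa<\lambda$,
\begin{equation}\label{eq:decay}
|\varphi(x)|+|x|\,|\nabla\varphi(x)|\lesssim|x|^{-1}e^{-2\kappa|x|}.
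\end{equation}

Let $e_1,\dots,e_4$ be the canonical basis of $\C^4$. For every $n\ge0$ and
$k\ge1$, the eigenspace contains the state whose upper component has orbital
angular momentum $k-1$, with total angular momentum and magnetic quantum number
both equal to $k-\frac12$. It has the form
\begin{equation}\label{eq:highest}
\varphi=r^{\eta-1}e^{-\lambda r}(\omega_1+i\omega_2)^{k-1}
\big(P(r)+iQ(r)\,\alpha\cdot\omega\big)e_1,
\end{equation}
where $P$ and $Q$ are nonzero polynomials.

The ground states correspond to $n=0$ and $k=1$, so that
$E=\eta=\sqrt{1-\nu^2}$ and $\lambda=\nu$. They are
\begin{equation}\label{eq:ground}
\varphi=c_\nu\,r^{\eta-1}e^{-\nu r}
\Big(1+\frac{i\nu}{1+\eta}\,\alpha\cdot\omega\Big)\chi,\qquad
c_\nu^2=\frac{(1+\eta)(2\nu)^{2\eta+1}}{8\pi\,\Gamma(2\eta+1)},
\end{equation}
with $\chi=e_1$ for $\varphi_\nu^\uparrow$ and $\chi=e_2$ for
$\varphi_\nu^\downarrow$. In particular $c_\nu^2\sim\nu^3/\pi$ as $\nu\to0$.

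\end{document}
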